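\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\sech{\mathop{\rm sech}\nolimits}

\title{Exact single solitary waves of the extended KdV equation at finite amplitude, with applications to shallow water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended KdV equation corrects the KdV equation by four higher order terms. Baqer and Said recently obtained approximate single solitary waves for it from averaged Lagrangians. In this paper we treat the exact problem, assuming neither small amplitude nor energy conservation. In an explicit region of coefficients and speeds, we describe the flank of the wave by a power series that converges up to the crest. We prove that a single solitary wave exists in this region if and only if one explicit algebraic function vanishes, and that it is then the $\sech^2$ wave. The series also gives two-sided bounds on the height, whose small amplitude limit is the variational velocity-amplitude relation. Near the $\sech^2$ waves we compute the leading obstruction to existence in closed form. This yields infinitely many families of exact single solitary waves that are not of $\sech^2$ type, and shows that the coefficient bound defining our region is sharp. For the shallow water coefficients, the known $\sech^2$ wave, of height $0.2424$ times the depth, is proved to be isolated and to be both the slowest and the lowest single solitary wave of the model.
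\end{abstract}

\section{Introduction}

Long waves of small amplitude on shallow water are governed, at leading order, by the Korteweg--de Vries (KdV) equation. Its balance of nonlinearity and dispersion supports a $\sech^2$ solitary wave at every positive speed, and these waves form the leading edge of its dispersive shocks. One order further in the same approximation lies the extended KdV (eKdV) equation \cite{MS},
\begin{equation}\label{ekdv}
u_t+6uu_x+u_{xxx}+\epsilon\left(c_1u^2u_x+c_2u_xu_{xx}+c_3uu_{xxx}+c_4u_{xxxxx}\right)=0 .
\end{equation}
For water waves, $\epsilon u$ is the elevation divided by the depth, and
\begin{equation}\label{water}
c_1=-\tfrac32,\qquad c_2=\tfrac{23}4,\qquad c_3=\tfrac52,\qquad c_4=\tfrac{19}{40}.
\end{equation}
When $\epsilon c_4>0$, every positive speed is also the phase speed of a linear wave. A pulse is then expected to radiate, and the existence of a localized travelling wave becomes a delicate question.

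Baqer and Said \cite{BS1} studied this question in the conservative case $c_2=2c_3$. They inserted a $\sech^2$ trial function into a Lagrangian, found its velocity, width and height to order $\epsilon$, and applied the result to dispersive shocks. In \cite{BS2} they removed the constraint on $c_2$ by means of an augmented Lagrangian. These variational profiles do not in general solve \eqref{ekdv}, and the method does not decide whether an exact solution lies nearby.

Exact results are of two kinds. First, the $\sech^2$ ansatz succeeds at special speeds \cite{KO,KRI,KST}. For \eqref{water} it succeeds at a single speed \cite{KRI,IKRR}. Such calculations leave other profiles open. Second, there is a theory of the small amplitude limit. Non-existence for the Kawahara equation ($c_1=c_2=c_3=0$) goes back to Amick and McLeod \cite{AM} and Eckhaus \cite{Eck}; see also \cite{GLO}. Kichenassamy and Olver \cite{KO} studied families of waves that reduce to the KdV soliton. For $c_1=0$ and $c_2=2c_3$, Champneys and Groves \cite{CG} computed branches of solitary waves numerically, and Tovbis and Pelinovsky \cite{TP} proved that such a branch can reach zero amplitude only at a zero of a Stokes constant. Most recently, Barrio, Gelfreich, L\'azaro and Pacha \cite{BGLP} used complex matching to obtain infinitely many such zeros and their asymptotic distribution.

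In this paper we work at finite amplitude with all four coefficients. Our main result, Theorem \ref{t:class}, determines all single solitary waves in an explicit region of coefficients and speeds. The region has non-empty interior and contains waves of arbitrarily large speed. Theorem \ref{t:bif} constructs exact single solitary waves of a different shape, and Theorem \ref{t:height} replaces the variational velocity-amplitude relation by rigorous bounds. To our knowledge these results are new, apart from special cases such as the Kawahara equation, for which we claim no novelty.

Several of the tools are borrowed. Writing $u_x^2$ as a power series in $u$ is the method of \cite{KO}. The use of series to exclude a connecting orbit for all values of a singular parameter goes back at least to Hammersley and Mazzarino \cite{HM}, in a crystal growth problem. Melnikov methods for reversible saddle-centres are developed in \cite{YW}. What we add is a sign structure in the series for the full equation \eqref{ekdv}, which forces a singularity exactly at the crest, and an explicit solution of the linearized recursion.

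The paper is arranged as follows. Section \ref{s:model} formulates the travelling wave problem, and Section \ref{s:series} develops the series theory. Section \ref{s:waves} deduces the results on solitary waves and their heights. Section \ref{s:app} applies them to shallow water and to the coefficients used for dispersive shocks in \cite{BS1}. Section \ref{s:conc} lists what remains open.

\section{Model and the travelling wave formulation}\label{s:model}

Throughout, $\epsilon>0$ and $c_4>0$, while $c_1,c_2,c_3$ are real. By a \emph{single solitary wave} we mean a positive solution $u(\theta)$ of \eqref{ekdv}, with $\theta=x-V_st$ and $V_s>0$, which has exactly one critical point and tends to zero with its first four derivatives as $|\theta|\to\infty$. Unlike \cite{BS1,BS2}, we prescribe no shape. The height of the wave is denoted by $A_s$.

Set $v=\epsilon c_4u$, $y=\theta/\sqrt{\epsilon c_4}$ and $V=\epsilon c_4V_s$. One integration of \eqref{ekdv} gives
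\begin{equation}\label{ode}
v''''+(1+g_3v)v''+g_2v'^2-Vv+3v^2+g_1v^3=0,
\end{equation}
where
\[
g_1=\frac{c_1}{3c_4},\qquad g_2=\frac{c_2-c_3}{2c_4},\qquad g_3=\frac{c_3}{c_4}.
\]
The characteristic exponents at $v=0$ are $\pm\kappa$ and $\pm i\sqrt{1+\kappa^2}$, where $\kappa>0$ is defined by $V=\kappa^2+\kappa^4$. The inverse width of the tail in the original variables is $w_s=\kappa/(2\sqrt{\epsilon c_4})$.

By the strong unstable manifold theorem, the solutions that decay exponentially as $y\to-\infty$ fill an analytic curve through the origin of phase space. This curve depends analytically on the parameters, and on it $v'=\kappa v+O(v^2)$ is an analytic function of $v$. Up to translation, exactly one of these solutions is positive near $-\infty$. We call its initial increasing part the \emph{flank}. Its first critical point, if there is one, is the \emph{crest}, which we place at $y=0$.

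\begin{lemma}\label{l:crit}
A single solitary wave of speed $V_s$ exists if and only if the flank has a crest and $v'''(0)=0$. The wave is then even, decays exponentially, and is unique up to translation.
\end{lemma}

\begin{proof}
Let $v$ be a single solitary wave. We first show that it decays exponentially. For $y$ to the left of the maximum, let $M(y)=\sup_{(-\infty,y]}|v''|$. Then $0<v(y-h)\le v(y)-hv'(y)+\frac12h^2M(y)$ for every $h>0$. Hence $v'^2\le2Mv=o(v)$ as $y\to-\infty$, and \eqref{ode} becomes
\[
\left(v''+v+\tfrac12g_3v^2\right)''=Vv-3v^2-g_1v^3+(g_3-g_2)v'^2=(V+o(1))\,v .
\]
Put $I_0=v$ and $I_{j+1}(y)=\int_{-\infty}^yI_j$. Four successive integrations show that $I_1,\dots,I_4$ are finite and that
\begin{align*}
v'''+(1+o(1))v'&=(V+o(1))I_1, & v''+(1+o(1))v&=(V+o(1))I_2,\\
v'+(1+o(1))I_1&=(V+o(1))I_3, & v+(1+o(1))I_2&=(V+o(1))I_4 .
\end{align*}
By the last relation, $Y=I_1+I_2+I_3+I_4$ satisfies $Y'\ge cY$ near $-\infty$ for some $c>0$. So $Y=O(e^{cy})$, and the four relations give the same bound for $v,v',v'',v'''$.

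The same argument applies to $v(-y)$, which also solves \eqref{ode}. With the maximum placed at $0$, both $v(y)$ and $v(-y)$ therefore coincide with the flank for $y\le0$. Thus $v$ is even and $v'''(0)=0$. Conversely, if the flank has $v'(0)=v'''(0)=0$, uniqueness for the initial value problem makes it even, and it continues to a single solitary wave.
\end{proof}

We next normalize the equation so that its $\sech^2$ solutions are visible. Define
\begin{equation}\label{bf}
b=\frac{3+(g_2+g_3)\kappa^2}{1+5\kappa^2},\qquad f(b)=\frac{10}{3}b^2-\Big(g_3+\frac23g_2\Big)b+g_1 .
\end{equation}
From now on we assume $b>0$, which is automatic if $c_2+c_3\ge0$. Put $v=3\kappa^2s/(2b)$, $\xi=\kappa y$ and
\begin{equation}\label{par}
\boxed{\;\alpha=\frac{3g_3}{2b},\qquad \beta=\frac{3g_2}{2b},\qquad \nu=1+\frac1{\kappa^2},\qquad \mu=\frac{9f(b)}{4b^2}.\;}
\end{equation}
Equation \eqref{ode} becomes
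\begin{equation}\label{N}
s''''+(\nu-1+\alpha s)s''+\beta s'^2-\nu s+\left(\tfrac32\nu+6-\alpha-\beta\right)s^2+\left(\mu-\tfrac{15}2+\tfrac32\alpha+\beta\right)s^3=0 .
\end{equation}
The coefficient of $s^2$ equals $9/(2b\kappa^2)$. Hence every quadruple $(\alpha,\beta,\nu,\mu)$ with $\nu>1$ and $\frac32\nu+6>\alpha+\beta$ comes from exactly one choice of $(g_1,g_2,g_3,V)$ with $b>0$. We call such a quadruple \emph{admissible}. The conservative case is $\alpha=2\beta$.

In terms of
\[
\rho=s'^2-s^2+s^3,\qquad z=s''-s+\tfrac32s^2,\qquad\text{for which}\quad \rho'=2zs',
\]
equation \eqref{N} reads
\begin{equation}\label{zeq}
z''+\big(\nu+(\alpha-3)s\big)z+(\beta-3)\rho+\mu s^3=0 .
\end{equation}
For $\mu=0$ it is solved by $\rho=z=0$, that is, by $s=\sech^2(\xi/2)$. In the original variables this is the known exact wave \cite{KO,KST}
\begin{equation}\label{exact}
u=\frac{6w_s^2}{b}\sech^2(w_s\theta).
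\end{equation}
Whenever the flank has a crest, we call $J=s'''(0)=z'(0)$ its \emph{defect}. By Lemma \ref{l:crit}, single solitary waves are exactly the flanks with $J=0$.

\section{Series theory}\label{s:series}

Along the flank, write $s'^2=\Pi(s)$. The function $\Pi$ is analytic from $s=0$ up to, but possibly not including, the crest. Since $s''=\frac12\Pi'$ and $s''''=\frac12\Pi\Pi'''+\frac14\Pi'\Pi''$, equation \eqref{N} gives
\begin{multline}\label{Pi}
2\Pi\Pi'''+\Pi'\Pi''+2(\nu-1+\alpha s)\Pi'+4\beta\Pi\\
=4\nu s-(6\nu+24-4\alpha-4\beta)s^2-(4\mu-30+6\alpha+4\beta)s^3 .
\end{multline}
For any series $\Pi=\sum_{i\ge2}r_is^i$, symmetrization shows that the coefficient of $s^{n-1}$ in $2\Pi\Pi'''+\Pi'\Pi''$ is
\[
\frac n2\sum_{i+j=n+2}t_{ij}r_ir_j,\qquad t_{ij}=(i-j)^2+ij+i(i-2)+j(j-2)>0 .
\]
In particular $t_{2,n}=2(n-1)^2+2$ and $t_{3,n-1}=2n^2-9n+19$. We write
\begin{equation}\label{series}
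\Pi(s)=s^2W(s),\qquad W(s)=1-\sum_{n\ge3}q_ns^{n-2},
\end{equation}
and define
\begin{equation}\label{D}
e_n=2(n-1)^2+2\nu,\qquad D(n)=n(2n^2-9n+19)-2\alpha(n-1)-4\beta .
\end{equation}
Comparing coefficients in \eqref{Pi} yields $q_3=1$, $q_4=\mu/e_4$ and
\begin{equation}\label{rec}
\boxed{\;e_nq_n=\frac{D(n)}{n}\,q_{n-1}+\frac12\sum_{\substack{i+j=n+2\\ i,j\ge4}}t_{ij}q_iq_j,\qquad n\ge5 .\;}
\end{equation}

We first use \eqref{rec} for small $\mu$. At $\mu=0$ the crest is non-degenerate. So for parameters near this hyperplane the crest persists and $J$ is analytic. Since $J$ vanishes at $\mu=0$, we can write $J=\mu\,\mathcal M(\alpha,\beta,\nu,\mu)$ with $\mathcal M$ analytic. Let us compute $\mathcal M_0=\mathcal M|_{\mu=0}$.

For $n\ge4$ we have $q_n=\mu Q_n+O(\mu^2)$, where by \eqref{rec}
\begin{equation}\label{Q}
Q_n=\frac1{e_4}\prod_{k=5}^n\frac{D(k)}{ke_k}.
\end{equation}
Let $n_1,n_2,n_3$ be the roots of the cubic $D$, whose sum is $9/2$. Then
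\[
Q_n=\frac{12\,|\Gamma(3+i\sqrt\nu)|^2}{n!\,|\Gamma(n+i\sqrt\nu)|^2}\prod_{j=1}^3\frac{\Gamma(n+1-n_j)}{\Gamma(5-n_j)}
\]
for large $n$. Since $\Gamma(n+c)\sim\Gamma(n)n^c$, it follows that
\[
n^{5/2}Q_n\longrightarrow K=12\,|\Gamma(3+i\sqrt\nu)|^2\prod_{j=1}^3\frac1{\Gamma(5-n_j)}.
\]
The series $Q(s)=\sum_{n\ge4}Q_ns^n$ thus converges on $[0,1)$, and by analyticity it equals $-\partial_\mu\Pi|_{\mu=0}$ there.

On the flank, $z=\frac12\frac{d}{ds}(\Pi-s^2+s^3)$, and $z\equiv0$ when $\mu=0$. Hence, for $\xi<0$ and $s=\sech^2(\xi/2)$,
\[
\partial_\mu z'(\xi)\big|_{\mu=0}=-\tfrac12\,s\sqrt{1-s}\;Q''(s).
\]
The displacement of the crest does not contribute to $\partial_\mu J$, again because $z\equiv0$ at $\mu=0$. So $\mathcal M_0$ is the limit of this expression as $s\to1$. Now $n(n-1)Q_n=(K+o(1))n^{-1/2}$, and $\sum n^{-1/2}s^n\sim\sqrt{\pi/(1-s)}$. The limit is therefore $-\frac12\sqrt\pi K$, and we have proved the following.

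\begin{theorem}\label{t:mel}
Near $\mu=0$ the defect is $J=\mu\mathcal M$, where $\mathcal M$ is analytic and
\begin{equation}\label{M0}
\boxed{\;\mathcal M_0=-\frac{6\sqrt\pi\;|\Gamma(3+i\sqrt\nu)|^2}{\Gamma(5-n_1)\,\Gamma(5-n_2)\,\Gamma(5-n_3)}.\;}
\end{equation}
In particular, $\mathcal M_0=0$ if and only if $D(N)=0$ for some integer $N\ge5$.
\end{theorem}

As a check, take $\alpha=\beta=3$. Then \eqref{zeq} is $z''+\nu z=-\mu s^3$, so
\[
\mathcal M_0=-\int_0^\infty\cos(\sqrt\nu\,\xi)\sech^6(\xi/2)\,d\xi=-\tfrac4{15}|\Gamma(3+i\sqrt\nu)|^2 .
\]
The roots of $D$ are $1,\frac32,2$ in this case, and \eqref{M0} gives the same value.

For large $\nu$ the coefficient $\mathcal M_0$ is exponentially small, which is why no finite expansion in $\epsilon$ detects it. The signs in \eqref{rec} do detect the defect, and they do so for $\mu$ of any size. We shall use Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series with non-negative coefficients and radius of convergence $S\in(0,\infty)$ has no analytic continuation to a neighbourhood of the point $S$.

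\begin{theorem}\label{t:flank}
Suppose that $\mu>0$ and that
\begin{equation}\label{H}
D(n)\ge0\quad\text{for all integers } n\ge5 .
\end{equation}
Then $q_n\ge0$ for all $n\ge3$, and the series \eqref{series} has a radius of convergence $S\in(0,1)$. It converges at $S$, with $W(S)=0$. The flank has a crest of height $s(0)=S$, and
\[
s''(0)<0,\qquad J=s'''(0)<0 .
\]
\end{theorem}

\begin{proof}
We have $S>0$ because $\Pi$ is analytic at $0$. Since $q_4>0$, the recursion \eqref{rec} gives $q_n\ge0$ for all $n$. The term $q_4q_{n-2}$ gives $q_n>0$ for all even $n\ge4$. So every derivative of $W$ of order at least one is strictly negative on $(0,S)$.

\emph{Step 1: $W>0$ on $[0,S)$.} Suppose that $W(s_1)=0$ with $0<s_1<S$. Then $\Pi(s_1)=0$ and, by the Leibniz rule, $\Pi^{(k)}(s_1)<0$ for every $k\ge1$. Differentiate \eqref{Pi} $k\ge4$ times at $s_1$. The right side disappears, and every product arising from $2\Pi\Pi'''+\Pi'\Pi''$ is non-negative. Among these products we keep only $k(k-1)\Pi''\Pi^{(k+1)}$ and $2\binom k3\Pi'''\Pi^{(k)}$. This gives
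\[
0\ge\Big[k(k-1)|\Pi''|-2|\nu-1+\alpha s_1|\Big]|\Pi^{(k+1)}|+\Big[2\tbinom k3|\Pi'''|-|2k\alpha+4\beta|\Big]|\Pi^{(k)}| .
\]
Both brackets are positive for large $k$, which is a contradiction.

Thus $0<W\le1-s-q_4s^2$ on $[0,S)$, so $S<1$. By monotone convergence the series converges at $S$, and $W(S)\ge0$. The flank is given by $s'=s\sqrt{W(s)}$ as long as $s<S$.

\emph{Step 2: the flank reaches $S$ and continues analytically.} Concavity gives $W(s)\ge1-s/S$. Hence $\int^S ds/(s\sqrt W)$ converges, and the flank reaches $S$ at a finite point, which we take to be $\xi=0$. The functions $s$ and $s'$ are bounded on $[-1,0)$. Regarded as an equation for $s''$, \eqref{N} is linear of second order, with bounded coefficients and bounded forcing. So $s''$ and $s'''$ are bounded too, and $s$ continues analytically through $\xi=0$.

\emph{Step 3: this point is the crest.} If $W(S)>0$, then $s'(0)>0$. In that case $\xi$, and with it $\Pi=s'^2$, is an analytic function of $s$ near $S$. This contradicts Pringsheim's theorem for $s^2-\Pi=\sum q_ns^n$. Hence $W(S)=0$ and $s'(0)=0$. Moreover $s''(0)=\frac12S^2W'(S^-)<0$. In particular $W'(S^-)$ is finite.

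\emph{Step 4: the defect is negative.} If $s'''(0)=0$, then $s$ is even, so $s$ and $s'^2$ are analytic functions of $\xi^2$. Since $s''(0)\ne0$, the variable $\xi^2$ is in turn an analytic function of $s$ near $S$. Then $\Pi$ is analytic at $S$, which again contradicts Pringsheim's theorem. So $J\neq0$. Finally, $\Pi''=2W+4sW'+s^2W''$ is negative for $s$ just below $S$. Therefore $s'''=\frac12s'\Pi''<0$ just before the crest, and $J<0$.
\end{proof}

\section{Single solitary wave solutions}\label{s:waves}

Condition \eqref{H} is easy to test. Note that $D(5)=4(30-2\alpha-\beta)$, and that $D'(n)\ge79-2\alpha$ for $n\ge5$. So if $\beta\ge0$, condition \eqref{H} is equivalent to
\begin{equation}\label{H2}
2\alpha+\beta\le30,\qquad\text{that is,}\qquad 2g_3+g_2\le20b .
\end{equation}
Moreover, $b$ is a weighted mean of $3$ and $(g_2+g_3)/5$, with positive weights. If $g_2,g_3\ge0$, it follows that $b>0$ and $20b\ge\min\{60,\,4g_2+4g_3\}$. Both $b>0$ and \eqref{H} therefore hold \emph{at every speed} whenever
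\begin{equation}\label{H3}
0\le c_3\le c_2,\qquad c_2+3c_3\le120\,c_4 .
\end{equation}

\begin{theorem}\label{t:class}
Let $V_s>0$. Suppose that $b>0$ and \eqref{H} hold, as they do under \eqref{H3}, and that $f(b)\ge0$. Then \eqref{ekdv} has a single solitary wave of speed $V_s$ if and only if $f(b)=0$. In that case the wave is \eqref{exact}, up to translation.
\end{theorem}

\begin{proof}
If $f(b)>0$, then $J<0$ by Theorem \ref{t:flank}, and Lemma \ref{l:crit} excludes a wave. If $f(b)=0$, then \eqref{exact} is a wave, and it is unique by the same lemma.
\end{proof}

For $f(b)>0$, the flank and its mirror image still form a $C^2$ pulse. This pulse solves \eqref{ode} exactly away from its crest, and its third derivative jumps at the crest. We take it as the exact counterpart of the variational wave of \cite{BS1}, and we continue to denote its height by $A_s$.

Outside the region \eqref{H}, other waves do exist. The next theorem describes all single solitary waves near a $\sech^2$ wave, provided that $D$ has at most one integer root $N\ge5$.

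\begin{theorem}\label{t:bif}
Let $p=(\alpha_0,\beta_0,\nu_0,0)$ be admissible.
\begin{enumerate}
\item[(i)] If $D(n)\neq0$ at $p$ for all integers $n\ge5$, then near $p$ a single solitary wave exists only for $\mu=0$.
\item[(ii)] Suppose that $D(N)=0$ at $p$ for exactly one integer $N\ge5$. Then there is an analytic function $\alpha_N$, with $\alpha_N(\beta_0,\nu_0,0)=\alpha_0$, such that near $p$ a single solitary wave exists if and only if
\[
\mu=0\qquad\text{or}\qquad\alpha=\alpha_N(\beta,\nu,\mu).
\]
The waves with $\mu\ne0$ are not of $\sech^2$ form.
\item[(iii)] In the conservative case $\beta=\alpha/2$, for each integer $N\ge5$ and each $\nu_0>\alpha_0-4$, a two-parameter family $\alpha=\tilde\alpha_N(\nu,\mu)$ of such waves bifurcates from \eqref{exact} at
\[
\boxed{\;\alpha_0=\tfrac12\left(2N^2-9N+19\right)=12,\ \tfrac{37}2,\ 27,\ \dots\;}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
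By Lemma \ref{l:crit} and Theorem \ref{t:mel}, the waves near $p$ correspond to the zeros of $\mu\mathcal M$. Part (i) follows because $\mathcal M(p)\ne0$.

For (ii), formula \eqref{Q} gives
\[
\mathcal M_0=-\frac{\sqrt\pi}{2}\,\frac{4^{5/2}}{e_4}\prod_{k\ge5}\frac{D(k)}{ke_k}\Big(\frac k{k-1}\Big)^{5/2}.
\]
The factors are $1+O(k^{-2})$, locally uniformly in the parameters. So near $p$, $\mathcal M_0$ is $D(N)$ times a non-vanishing analytic function. Since $\partial_\alpha D(N)=-2(N-1)\ne0$, the implicit function theorem solves $\mathcal M=0$ for $\alpha$. A $\sech^2$ profile has a cubic $\Pi$, whereas $q_4\ne0$ when $\mu\neq0$.

For (iii), put $\beta=\alpha/2$. Then $D(n)=n(2n^2-9n+19-2\alpha)$, and admissibility reads $\nu>\alpha-4$. The bracket is strictly increasing for $n\ge5$, so it vanishes for only one such $n$. Its $\alpha$-derivative is $-2$, and the argument for (ii) applies.
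\end{proof}

In the original coefficients, the conservative bifurcation with $N=5$ occurs at
\[
32\,c_1c_4=11\,c_3^2,\qquad c_3>24\,c_4,\qquad \kappa^2=\frac{c_3-24c_4}{7c_3}.
\]
The bifurcating family contains waves with $\mu>0$ and with $2\alpha+\beta$ arbitrarily close to $30$. Consequently Theorem \ref{t:class} becomes false if the constant $30$ in \eqref{H2} is replaced by any larger number.

\subsection{Velocity-amplitude relation and height}

We now combine the series with the energy method used in \cite{BS1}. The extra assumption in the next theorem holds trivially in the conservative case.

\begin{theorem}\label{t:height}
Under the assumptions of Theorem \ref{t:class}, suppose also that $2\beta-\alpha\le10$. Then the height of the flank satisfies
\begin{equation}\label{low}
\boxed{\;V_s\le2A_s+\epsilon\left(\frac{c_1}{6}A_s^2+\frac{c_2-2c_3}{3}A_sw_s^2-4c_4w_s^4\right)\;}
\end{equation}
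and
\begin{equation}\label{up}
\boxed{\;A_s\le\frac{6w_s^2}{b}\cdot\frac{2}{1+\sqrt{1+2\mu/(9+\nu)}}.\;}
\end{equation}
In each inequality, equality holds if and only if $\mu=0$.
\end{theorem}

\begin{proof}
Let $S=s(0)$, so that $S=1$ if $\mu=0$, and let $a=\epsilon c_4A_s=3\kappa^2S/(2b)$. Inequality \eqref{up} restates $1-S-q_4S^2\ge W(S)=0$. It is strict for $\mu>0$ because then $q_6>0$.

For \eqref{low}, put $\pi_n=q_nS^{n-2}$ for $n\ge3$. These numbers are non-negative and sum to one, and along the flank
\[
v'^2=\kappa^2v^2\Big(1-\sum_{n\ge3}\pi_n(v/a)^{n-2}\Big).
\]
Define
\[
m=\sum_{n\ge3}(n-2)\pi_n,\qquad \ell=\sum_{n\ge3}\frac{4(n-2)}{n+1}\pi_n .
\]
The number $m=-SW'(S^-)$ is finite by Step 3 above, and
\[
v''(0)=-\tfrac12\kappa^2am,\qquad \int_{-\infty}^0v'^3\,dy=\tfrac1{12}\kappa^2a^3\ell .
\]
Multiplying \eqref{ode} by $v'$ gives
\[
\Big(v'v'''-\tfrac12v''^2+\tfrac12(1+g_3v)v'^2-\tfrac12Vv^2+v^3+\tfrac14g_1v^4\Big)'=\big(\tfrac12g_3-g_2\big)v'^3 .
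\]
Integration up to the crest yields the exact relation
\begin{equation}\label{exactVA}
V=2a+\frac{g_1}2a^2+\frac{2g_2-g_3}{12}\kappa^2a\,\ell-\frac{\kappa^4}4m^2 .
\end{equation}
Let $G$ be the right side of \eqref{exactVA} with $\ell$ and $m$ replaced by $1$. Since $(2g_2-g_3)a=(2\beta-\alpha)\kappa^2S$,
\[
G-V=\frac{\kappa^4}{12}\Big[3(m^2-1)-(2\beta-\alpha)S(\ell-1)\Big].
\]
Now $S\le1$ and
\[
0\le\ell-1=\sum_{n\ge4}\frac{3(n-3)}{n+1}\pi_n\le\frac35(m-1).
\]
Hence $G-V\ge\frac14\kappa^4(m-1)^2$. This is positive for $\mu>0$, and $G=V$ for $\mu=0$. In the original variables, $V\le G$ is \eqref{low}.
\end{proof}

Suppose that the assumptions hold for all small $\kappa$. Then \eqref{up} bounds $a$ from above, \eqref{low} bounds it from below, and both bounds have the expansion
\[
\frac{\kappa^2}2+\Big(\frac58+\frac{g_3-2g_2}{48}-\frac{g_1}{16}\Big)\kappa^4+O(\kappa^6).
\]
They therefore prove that
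\begin{equation}\label{VA}
V_s=2A_s+\epsilon\Big(\frac{c_1+c_2-2c_3}{6}-c_4\Big)A_s^2+O(\epsilon^2A_s^3).
\end{equation}
For $c_2=2c_3$, this is the relation obtained by eliminating the amplitude parameter from the velocity and height formulas of \cite{BS1}. Thus \eqref{low} and \eqref{up} justify that relation, and they remain valid at finite amplitude. Sharper upper bounds come from the positive roots of longer truncations of $W$, which decrease to $S$.

\section{Applications}\label{s:app}

\subsection{Shallow water problem}

We consider the coefficients \eqref{water}, together with their conservative version from \cite{BS1}, in which $c_2=5$. In both cases $g_1=-20/19$ and $g_3=100/19$, and \eqref{H3} holds. The remaining data are as follows.
\[
\begin{array}{c|c|c|c|c|c}
c_2&g_2&\frac{57}{10}f(b)&\text{positive root } b_*&\epsilon V_*&\epsilon A_*\\[2pt]\hline
23/4&65/19&19b^2-43b-6&(43+\sqrt{2305})/38&0.4582&0.2424\\
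5&50/19&19b^2-40b-6&(20+\sqrt{514})/19&0.5838&0.3180
\end{array}
\]
As $\kappa$ increases, $b$ decreases strictly from $3$ towards $33/19$ in the first case and $30/19$ in the second. It equals $b_*$ exactly once, at $\kappa_*^2=(3-b_*)/(5b_*-g_2-g_3)$. The last two columns give the speed $V_*$ and the height $A_*$ of the corresponding wave \eqref{exact}, rounded to four decimals. The first row is the wave of Karczewska, Rozmej and Infeld \cite{KRI,IKRR}.

\begin{theorem}\label{t:water}
For either set of coefficients, there is $\eta>0$ such that every single solitary wave other than the $\sech^2$ wave satisfies
\[
\epsilon V_*+\eta<\epsilon V_s<\tfrac92\qquad\text{and}\qquad A_s>A_* .
\]
\end{theorem}

\begin{proof}
For $V_s\le V_*$ we have $b\ge b_*$, so $f(b)\ge0$. Theorem \ref{t:class} then leaves only the $\sech^2$ wave. For $V_s>V_*$ we have $\mu<0$. At $V_*$ the inequality \eqref{H2} is strict, so $D(n)>0$ for all $n\ge5$. Theorem \ref{t:bif}(i) then gives the gap $\eta$.

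Integrating \eqref{ode} over the line gives
\[
\int v\,(-V+3v+g_1v^2)\,dy=(g_3-g_2)\int v'^2\,dy>0 .
\]
The quadratic $-V+3v+g_1v^2$ must therefore be positive somewhere. This forces $V<9/(4|g_1|)=171/80$, that is, $\epsilon V_s<9/2$.

It remains to bound the height when $\mu<0$. Since $V<171/80$, we have $\kappa^2<7/5$. For $c_2=23/4$ this gives $b>36/19$, and for $c_2=5$ we always have $b>30/19$. In both cases $g_3+4g_2<10b$, that is, $\alpha+4\beta<15$. Consider the Sonin-type energy of \eqref{zeq},
\[
E=z'^2+\big(\nu+(\alpha-3)s\big)z^2+2\big(\mu s^3+(\beta-3)\rho\big)z .
\]
Using $\rho'=2zs'$, we find
\[
E'=s'\big[(\alpha+4\beta-15)z^2+6\mu s^2z\big].
\]
As $\xi\to-\infty$, $E\to0$ and $z\sim-2q_4s^3>0$. So $E$ is negative and decreasing on the flank for as long as $z>0$. At a first zero of $z$ we would have $E=z'^2\ge0$, which is impossible.

Thus $z>0$ up to the crest, and so $\rho>0$ there. At the crest $\rho=s^3-s^2$, which gives $s(0)>1$. Therefore $\epsilon c_4A_s>3\kappa^2/(2b)$. The right side increases with $\kappa$ and equals $\epsilon c_4A_*$ at $\kappa_*$.
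\end{proof}

The shallow water eKdV equation thus has no single solitary wave lower than $\epsilon A_*\approx0.2424$ times the depth, and this threshold is attained. For the conservative coefficients and the value $\epsilon=0.15$ used for classical dispersive shocks in \cite{BS1}, there is none with $A_s\le2.11$.

\subsection{Resonant problem at all speeds}

For other coefficients, Theorem \ref{t:class} settles all speeds at once.

\begin{corollary}\label{c:all}
Assume \eqref{H3} and one of the following conditions:
\begin{enumerate}
\item[(a)] $(c_2+2c_3)^2<40\,c_1c_4$;
\item[(b)] $c_2=2c_3$, $\;c_3<10\,c_4$ and $\;10\,c_1c_4\ge3c_3^2$.
\end{enumerate}
Then \eqref{ekdv} has no single solitary wave of any speed $V_s>0$, for any $\epsilon>0$.
\end{corollary}

\begin{proof}
It suffices to show that $f(b)>0$ at every speed. In case (a) the quadratic $f$ has negative discriminant. In case (b), $b$ lies strictly between $3g_3/10$ and $3$. The function $f$ is strictly increasing on this interval, and $f(3g_3/10)=g_1-g_3^2/10\ge0$.
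\end{proof}

Case (b) includes $c_1=c_3=1/2$, $c_4=3/5$, the coefficients that illustrate the cross-over dispersive shock in \cite{BS1}. For these coefficients, the variational wave of that paper approximates the flank of Theorem \ref{t:flank} in the sense of \eqref{VA}, but no exact single solitary wave exists at any amplitude.

The family studied in \cite{CG,TP,BGLP} is, after scaling, $g_1=0$, $g_2=3\gamma$, $g_3=6\gamma$. For $0<\gamma<5/4$, condition \eqref{H3} holds, and $f(b)>0$ exactly when $\kappa^2<1/\gamma-4/5$. Theorem \ref{t:class} therefore excludes single solitary waves in the whole region between zero speed and the explicit $\sech^2$ branch, and not only in the small amplitude limit.

\section{Conclusion and future directions}\label{s:conc}

We have determined the single solitary waves of the eKdV equation in the region where $b>0$, $f(b)\ge0$ and \eqref{H} hold. No restriction to small amplitude or to $c_2=2c_3$ was needed. The only waves in this region are the $\sech^2$ waves. At all other points of the region the flank is given by a convergent series and arrives at its crest with a non-zero third derivative. Under the mild extra condition of Theorem \ref{t:height}, its height obeys explicit two-sided bounds. Exact single solitary waves of a different shape bifurcate where the cubic $D$ acquires an integer root $N\ge5$, beginning on the boundary of \eqref{H}.

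Several questions remain open. When $f(b)<0$, the two terms on the right of \eqref{rec} compete, and our classification there is only local. In particular, we do not know whether the shallow water model has further single solitary waves in the range left by Theorem \ref{t:water}. Waves of depression, waves with several crests and the case $c_4<0$ have not been considered. Finally, it would be useful to relate the defect $J$ to the radiation emitted by the leading wave of a resonant dispersive shock.

\begin{thebibliography}{99}

\bibitem{AM} C.J. Amick and J.B. McLeod, A singular perturbation problem in water waves, \emph{Stability Appl. Anal. Contin. Media} 1 (1991), 127--148.

\bibitem{BS1} S. Baqer and H. Said, A study of variational single solitary waves governed by the conservative-extended KdV equation with applications to shallow water dispersive shocks, arXiv:2605.14024 (2026).

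\bibitem{BS2} S. Baqer and H. Said, The extended KdV equation: augmented Lagrangian and variational solitary waves with applications to dispersive hydrodynamics, arXiv:2606.15487 (2026).

\bibitem{BGLP} R. Barrio, V. Gelfreich, J.T. L\'azaro and J.R. Pacha, Singularly embedded solitons and Stokes phenomenon in the fifth order KdV equation, arXiv:2611.18102 (2026).

\bibitem{CG} A.R. Champneys and M.D. Groves, A global investigation of solitary-wave solutions to a two-parameter model for water waves, \emph{J. Fluid Mech.} 342 (1997), 199--229.

\bibitem{Eck} W. Eckhaus, Singular perturbations of homoclinic orbits in $\mathbf R^4$, \emph{SIAM J. Math. Anal.} 23 (1992), 1269--1290.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GLO} B.T.N. Gunney, Y.A. Li and P.J. Olver, Solitary waves in the critical surface-tension model, \emph{J. Engrg. Math.} 36 (1999), 99--112.

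\bibitem{HM} J.M. Hammersley and G. Mazzarino, A differential equation connected with the dendritic growth of crystals, \emph{IMA J. Appl. Math.} 42 (1989), 43--75.

\bibitem{IKRR} E. Infeld, A. Karczewska, G. Rowlands and P. Rozmej, Exact solitonic and periodic solutions of the extended KdV equation, arXiv:1612.03847.

\bibitem{KRI} A. Karczewska, P. Rozmej and E. Infeld, Shallow-water soliton dynamics beyond the Korteweg--de Vries equation, \emph{Phys. Rev. E} 90 (2014), 012907.

\bibitem{KST} K.R. Khusnutdinova, Y.A. Stepanyants and M.R. Tranter, Soliton solutions to the fifth-order Korteweg--de Vries equation and their applications to surface and internal water waves, arXiv:1801.09035.

\bibitem{KO} S. Kichenassamy and P.J. Olver, Existence and nonexistence of solitary wave solutions to higher-order model evolution equations, \emph{SIAM J. Math. Anal.} 23 (1992), 1141--1166.

\bibitem{MS} T.R. Marchant and N.F. Smyth, The extended Korteweg--de Vries equation and the resonant flow of a fluid over topography, \emph{J. Fluid Mech.} 221 (1990), 263--288.

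\bibitem{TP} A. Tovbis and D. Pelinovsky, Exact conditions for existence of homoclinic orbits in the fifth-order KdV model, \emph{Nonlinearity} 19 (2006), 2277--2312.

\bibitem{YW} K. Yagasaki and T. Wagenknecht, Detection of symmetric homoclinic orbits to saddle-centres in reversible systems, \emph{Physica D} 214 (2006), 169--181.

\end{thebibliography}

\end{document}
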